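\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\lk}{lk}
\numberwithin{equation}{section}

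\begin{document}
\title[Linear independence of all positive cables]{Linear independence of all positive cables in the knot concordance group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge 2$ we construct knots $K^1,K^2,\dots$, each $n$-solvable and $n$-bipolar, such that these knots and all their positive cables $K^i_{p,q}$ are linearly independent in the topological knot concordance group. The set remains independent when one adds every iterated cable of the $K^i$ whose parameters are those of an algebraic knot. Davis, Park and Ray treated the case $q=1$. In that case we sharpen their theorem for every $n\geq 1$, replacing the quotient $\B_{n-1}/\B_{n+1}$ of the bipolar filtration by $\B_n/\B_{n+1}$. The main tool is a pairing theorem: a slice disk for a sum of cables of our knots matches the summands in pairs, and the same matching governs the homology of branched covers at all primes.
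\end{abstract}
\maketitle

\section{Introduction}

The \emph{knot concordance group} $\C$ consists of oriented knots in $S^3$ under connected sum, where two knots are identified if they cobound a smooth annulus in $S^3\times[0,1]$. Allowing locally flat annuli gives a quotient of $\C$, the \emph{topological concordance group}. For coprime integers $p\ge1$ and $q$, let $K_{p,q}$ be the cable of a knot $K$ which runs $p$ times along $K$ and $q$ times around it. This paper is about linear relations among such cables.

Two filtrations of $\C$ measure how hard a knot is to detect: the \emph{solvable filtration} $\{\F_n\}$ of Cochran, Orr and Teichner \cite{COT03}, and the \emph{bipolar filtration} $\{\B_n\}$ of Cochran, Harvey and Horn \cite{CHH13}. Knots in $\F_{0.5}$ are algebraically slice, the Casson--Gordon obstructions vanish on $\F_{1.5}$, and the invariants $\tau$, $\varepsilon$ and $s$ vanish on $\B_0$. Topologically slice knots belong to every $\F_n$, so independence modulo a term of the solvable filtration implies independence in the topological concordance group.

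For each $n\ge 1$, Davis, Park and Ray \cite[Theorem~A]{DPR21} found knots $\{K^i\}_{i\ge1}\subset\F_n\cap\B_{n-1}$ for which $\{K^i_{p,1}\}_{i,p\ge1}$ is linearly independent in $\F_n/\F_{n.5}$ and in $\B_{n-1}/\B_{n+1}$. Knot Floer homology has since supplied other smoothly independent families of $(p,1)$ cables and their iterates \cite{HW,HKPS,KP}. Higher-order signatures have been applied to iterated satellites of winding number zero \cite{CK}.

The proof in \cite{DPR21} separates the cables by the polynomials $\Delta_{K^i}(t^p)$. The companion contributes the same polynomial to $K_{p,q}$ for every $q$, so this method sees only the winding number. Signatures of torus knots do not make up the loss. For instance,
\[
K_{2,3}\,\#-K_{2,5}\,\#-K'_{2,3}\,\#\,K'_{2,5}
\]
is algebraically slice for all $K$ and $K'$ \cite{LM85}. Our main theorem lets both cabling parameters vary.

\begin{thmx}\label{thm:A}
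For each $n\ge1$ there are knots $\{K^i\}_{i\ge1}\subset\F_n\cap\B_n$ with the following properties.
\begin{enumerate}
\item The set $\{K^i_{p,1}\}_{i,p\ge1}$ is linearly independent in $\C/(\F_{n.5}+\B_{n+1})$, and hence in both $\F_n/\F_{n.5}$ and $\B_n/\B_{n+1}$.
\item If $n\ge2$, then the set
\[
\{K^i\}_{i\ge1}\cup\{K^i_{p,q}\mid i\ge1,\ p\ge2,\ \gcd(p,q)=1,\ q\ne-1,-2\}
\]
is linearly independent in $\C/(\F_{(n+1).5}+\B_{n+2})$, and hence in the topological concordance group.
\end{enumerate}
\end{thmx}

Part (1) contains the theorem of \cite{DPR21} and places the cables in a single graded quotient of the bipolar filtration. Part (2) includes all cables with $q>0$. We know of no earlier example of a knot whose positive cables were shown to be linearly independent, even smoothly and with no condition on its depth.

The method also applies to iterated cables. A \emph{cabling sequence} is a list $P=(p_1,q_1;\dots;p_k,q_k)$ of $k\ge0$ coprime pairs with $p_j\ge2$. We write $P(K)$ for the result of taking the $(p_1,q_1)$ cable of $K$, then the $(p_2,q_2)$ cable of that, and so on. Call $P$ \emph{algebraic} if $q_1>p_1$ and $q_{j+1}>p_jq_jp_{j+1}$ for all $j$. Applied to the unknot $U$, these sequences give the knots of plane curve singularities. Rudolph \cite{Rud76} asked whether those knots are linearly independent in $\C$. Litherland \cite{Lit79} proved this for torus knots, and Hedden, Kirk and Livingston \cite{HKL12} used Casson--Gordon invariants to treat certain $(2,q)$ cables. Conway, Kim and Politarczyk \cite{CKP23} proved independence for the positive sequences in which every $p_j$ is one fixed prime power and $q_k$ is a prime dividing no other $q_j$. With our knots in place of the unknot, no arithmetic conditions are needed.

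\begin{thmx}\label{thm:B}
Let $n\ge2$. The knots of Theorem~\ref{thm:A} can be chosen so that each of the following sets is linearly independent in $\C/(\F_{(n+1).5}+\B_{n+2})$:
\begin{enumerate}
\item the union of the set in Theorem~\ref{thm:A}(2) with $\{P(K^i)\mid i\ge1,\ P\text{ algebraic}\}$;
\item for any fixed $p\ge2$, the set of all $P(K^i)$ with $i\geq 1$, $P=(p,q_1;\dots;p,q_k)$, $k\ge0$ and all $q_j\ge1$.
\end{enumerate}
\end{thmx}

This does not answer Rudolph's question, since the companion is essential to the proof. Our method also does not separate $K_{p,1}$ from $K_{p,-1}$; see Remark~\ref{rem:limits}.

Both theorems come from a pairing theorem (Theorem~\ref{thm:pairing}). Suppose that a sum of cables of the $K^i$ is slice. Using von Neumann $\rho$-invariants, we show that each summand determines a line in the real Alexander module of the slice disk, and that it shares this line with exactly one other summand. The same holds in certain finite metabelian covers. Because partners are unique, the matching respects covering maps and deck transformations. It follows that the meridians of two matched companions have lifts to a branched cover which are homologous at any chosen prime. To prove a family of cables linearly independent, it is then enough to tell its members apart, two at a time, by linking numbers.

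The cobordisms and the use of higher-order Blanchfield forms below are adapted from Cochran, Harvey and Leidy \cite{CHL09,CHL11a}. Distinguishing infections by the classes of their curves goes back to \cite{CHL11b,Fra13}, and amphichiral seed knots appear in \cite{CHL11b}. Towers mixing torsion and torsion-free covers were used by Cha \cite{Cha14}. Lifts of the axis of a pattern to branched covers were used to study satellite maps in \cite{Mil,LMP}.

\subsection*{Outline}
Section~\ref{sec:background} collects the background and defines the knots $K^i$. Section~\ref{sec:pairing} proves the pairing theorem. Theorems~\ref{thm:A} and~\ref{thm:B} are deduced in Sections~\ref{sec:A} and~\ref{sec:B}.

\subsection*{Notation and conventions}
Manifolds are smooth and oriented. We write $M(K)$ for zero surgery on $K$, and $-K$ for the reversed mirror image. The derived series of a group $G$ is $G^{(j)}$. We abbreviate $\F_{h.5}+\B_{h+1}$ to $\cZ_h$.

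\section{Background}\label{sec:background}

\subsection{Von Neumann $\rho$-invariants}
A closed $3$-manifold $N$ with a homomorphism $\phi\colon\pi_1(N)\to\Gamma$ has a Cheeger--Gromov invariant $\rho(N,\phi)\in\R$; see \cite[Section~5]{COT03} and \cite[Section~2]{COT04}. For $M(K)$ and the abelianization it is denoted $\rho_0(K)$. We use three properties.
\begin{enumerate}
\item[(R1)] $\rho(N,\phi)$ depends only on $\ker\phi$, vanishes when $\phi$ is trivial, and changes sign with the orientation of $N$.
\item[(R2)] For a compact $4$-manifold $Y$ and $\phi\colon\pi_1(Y)\to\Gamma$, the $\rho$-invariants of the components of $\partial Y$ add up to $\sigma^{(2)}(Y,\phi)-\sigma(Y)$.
\item[(R3)] If $N'\to N$ is a regular cover of finite degree $d$ and $\ker\phi\subset\pi_1(N')$, then $\rho(N',\phi)-d\rho(N,\phi)\in\Q$.
\end{enumerate}
For (R3), recall that $\rho$ is the difference of an $L^2$ $\eta$-invariant and an ordinary one, and that the former is multiplied by $d$ in $N'$. So the number in question is $-d\rho(N,\psi)$, where $\psi$ maps onto the deck group. This is rational, since a multiple of $N$ bounds over that finite group.

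A group is \emph{PTFA} if it has a finite normal series with torsion-free abelian quotients. Every nontrivial finitely generated subgroup of such a group $\Gamma$ maps onto $\Z$. The ring $\Q\Gamma$ has a skew field of fractions $\K\Gamma$, and $\sigma^{(2)}(Y,\phi)$ depends only on the Witt class of the nonsingular part of the intersection form on $H_2(Y;\K\Gamma)$ \cite[Sections~2 and~5]{COT03}.

\subsection{Homology of covers}
We need two standard vanishing principles for finite CW pairs.
\begin{enumerate}
\item[(H1)] Let $\ell$ be a prime and $Q$ a finite $\ell$-group. If $H_p$ vanishes with local coefficients in a field of characteristic $\ell$, then it also vanishes for any regular $Q$-cover, with the pulled back coefficients.
\item[(H2)] Suppose that the fundamental group maps to a PTFA group $\Gamma$, which in turn maps to $\Z=\langle t\rangle$. If $H_p$ vanishes with coefficients in $\Q(t)$, then it vanishes with coefficients in $\K\Gamma$.
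\end{enumerate}
The first, which underlies \cite{CG86}, holds because $\mathbb F_\ell[Q]$ has a filtration whose quotients are trivial modules. For the second, Strebel \cite{Str74} proved that if $G$ is PTFA, then a map of free $\Q G$-modules is injective whenever it is injective after applying $\Q\otimes_{\Q G}-$. Take $G=\ker(\Gamma\to\Z)$. It follows that a square matrix over $\Q\Gamma$ which is invertible over $\Q(t)$ is invertible over $\K\Gamma$. So each differential has at least as large a rank over $\K\Gamma$ as over $\Q(t)$.

\subsection{Filtrations of $\C$}
The following definition lets us treat both filtrations at once.

\begin{definition}\label{def:height}
Let $V$ be a compact connected $4$-manifold with $\partial V=S^3$ and $H_1(V)=0$. A properly embedded disk in $V$, with exterior $W$, has \emph{height $h$} if $H_2(V)$ has a basis represented by closed connected embedded surfaces $L_a,D_a,S_b\subset W$ such that:
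\begin{enumerate}
\item the surfaces are disjoint, except that $L_a$ meets $D_a$ transversely in one point;
\item $L_a\cdot L_a=D_a\cdot D_a=0$ and $S_b\cdot S_b=\pm1$;
\item $\pi_1(D_a)$ maps into $\pi_1(W)^{(h)}$, while $\pi_1(L_a)$ and $\pi_1(S_b)$ map into $\pi_1(W)^{(h+1)}$.
\end{enumerate}
\end{definition}

A knot is in $\F_{h.5}$ if it bounds such a disk with no surfaces $S_b$. For $\F_h$ one only asks in addition to (1) and (2) that $\pi_1(L_a)$ and $\pi_1(D_a)$ map into $\pi_1(W)^{(h)}$. A knot is \emph{$h$-positive} if it bounds a disk in a simply connected $V$ with a basis of disjoint surfaces $S_b\subset W$ of square $+1$ whose groups map into $\pi_1(W)^{(h)}$. Using square $-1$ defines \emph{$h$-negative} knots, and $\B_h$ consists of the knots with both properties. By taking boundary connected sums and attaching concordances, we see that every knot in $\cZ_h$ bounds a disk of height $h$.

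For such a disk, $H_1(W)\cong\Z$ is generated by a meridian $\mu$. Since $V$ is $W$ with a $2$-handle attached along $\mu$, the homology $H_*(W,\mu)$ is free and concentrated in degree two, and $\chi(W)=b_2(V)$. Let $m$ be a prime power, and let $W_m$ and $V_m$ be the $m$-fold cyclic cover and branched cover. Applying (H1) to $(W,\mu)$ and counting Euler characteristics gives
\begin{equation}\label{eq:betti}
b_1(W_m)=1,\qquad b_2(V_m)=m\,b_2(V).
\end{equation}

\subsection{Infection and the knots $K^i$}\label{sec:knots}
Given a knot $R$ and an unknotted curve $\alpha$ in its complement, the \emph{infection} $R_\alpha(J)$ is the untwisted satellite with pattern $R\subset S^3\setminus\alpha$ and companion $J$. Suppose that $R$ is ribbon and $\lk(R,\alpha)=0$. Then $R_\alpha$ takes $h$-solvable, $h$-positive and $h$-negative knots to $(h+1)$-solvable, $(h+1)$-positive and $(h+1)$-negative knots respectively \cite[Lemma~6.4]{CHL08}, \cite[Proposition~3.3]{CHH13}.

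We use two seed knots. The first is the figure-eight knot $E$. The manifold $M(E)$ is a torus bundle whose monodromy has eigenvalues $\lambda^{\pm1}$, where $\lambda=(3+\sqrt5)/2$. Let $\alpha$ be a meridian of one band of the standard Seifert surface. It is nonzero in the Alexander module, which is the homology of the fiber.

The second is $R=9_{46}$, with band meridians $\beta_+$ and $\beta_-$. These curves span the two eigenlines of the rational Alexander module, whose eigenvalues are $2^{\pm1}$. Let $R(J_+,J_-)$ be the result of infecting along both. The knots $R(J,U)$ and $R(U,J)$ are ribbon for every $J$. Each of the four submodules of the rational Alexander module has a preimage in $\pi_1(M(R))^{(1)}$ which is normal in $\pi_1(M(R))$, and so determines a $\rho$-invariant. Let $\cR\subset\R$ be the rational span of $1$ and these four numbers.

\begin{lemma}\label{lem:rho}
Let $N$ be a connected finite regular cover of $M(J)$, let $G=\pi_1(M(J))$, and let $\phi$ map $\pi_1(N)$ to a PTFA group. Then $\rho(N,\phi)\in\cR$ in each of the following cases:
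\begin{enumerate}
\item $J$ is a torus knot or the unknot, and $\ker\phi\subset G^{(1)}$;
\item $J=E$;
\item $J=R$, the cover is cyclic, and $\phi$ kills $G^{(2)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The manifold $M(J)$ fibers over the circle with periodic monodromy. Hence so does $N$, and $\ker\phi$ lies in the group of the fiber $F$. A cyclic cover of $N$ is $F\times S^1$. Reflecting the circle reverses the orientation and preserves $\ker\phi$, so $\rho(F\times S^1,\phi)=0$. Now apply (R3).

(2) Here $\pi_1(N)=\Lambda\rtimes\Z$, where $\Lambda\cong\Z^2$ and the monodromy has irrational eigenvalues $\lambda^{\pm d}$. The subgroup $\Lambda\cap\ker\phi$ is invariant and has torsion-free quotient in $\Lambda$, so it is $0$ or $\Lambda$. In the first case $\ker\phi$ centralizes $\Lambda$, hence lies in $\Lambda$, hence is trivial. The $\rho$-invariant of $M(E)$ for the identity homomorphism vanishes because $E$ is amphichiral, and (R3) applies.

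In the second case either $\phi$ is trivial or we may take it to be the projection to $\Z$. For the projection, choose a $4$-manifold with fundamental group $\Z$ bounded by $N$ over $\Z$. Its equivariant intersection form presents the Alexander module of $N$, so its determinant has no zero on the unit circle. The $L^2$-signature is therefore the average of a constant integer, and $\rho(N,\phi)\in\Z$.

(3) Let $d$ be the degree, and assume $\phi$ is nontrivial. Its image maps onto $\Z$ and $b_1(N)=1$, so $\ker\phi\subset G^{(1)}$. As $G^{(1)}/\ker\phi$ is torsion-free abelian, $\ker\phi$ is the preimage of a $t^d$-invariant subspace of the rational Alexander module. Such a subspace is one of the four submodules. Now apply (R3).
\end{proof}

There are infinitely many twist knots with Arf invariant zero, hence in $\F_0$, whose $\rho_0$-invariants are linearly independent over $\Q$ \cite[Proposition~2.6 and Section~5]{COT04}. As observed in \cite[Section~4]{DPR21}, they are $0$-positive, since changing one positive crossing unknots them. After finitely many are discarded, their $\rho_0$-invariants are independent modulo $\cR$. Mirroring every second one, we obtain $0$-positive knots $J^i_+\in\F_0$ and $0$-negative knots $J^i_-\in\F_0$ such that
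\begin{equation}\label{eq:indep}
\text{the numbers $\rho_0(J^i_+),\rho_0(J^i_-)$, for $i\ge1$, are $\Q$-linearly independent in $\R/\cR$.}
\end{equation}
Fix $n\ge1$ for the rest of the paper, and define
\[
K^i_{(1)}=R(J^i_+,J^i_-),\qquad K^i_{(j+1)}=E_\alpha\big(K^i_{(j)}\big)\,\#\,E,\qquad K^i=K^i_{(n)}.
\]

\begin{proposition}\label{prop:depth}
Each $K^i$ lies in $\F_n\cap\B_n$.
\end{proposition}

\begin{proof}
As in \cite[Section~3]{CHH13}, view $K^i_{(1)}$ in two ways. It is an infection of the ribbon knot $R(U,J^i_-)$ by $J^i_+$, so it is $1$-solvable and $1$-positive. It is an infection of the ribbon knot $R(J^i_+,U)$ by $J^i_-$, so it is $1$-negative. Each later step infects the ribbon knot $E\#E$ along a curve of linking number zero.
\end{proof}

\section{A pairing theorem for sums of cables}\label{sec:pairing}

\begin{definition}
Let $P=(p_1,q_1;\dots;p_k,q_k)$ be a cabling sequence. Its winding number is $w(P)=p_1\cdots p_k$. Put
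\[
s_j=\frac{(p_1\cdots p_{j-1})^2\,p_j}{q_j}.
\]
For a prime power $m>1$ dividing $w(P)$, let $j(m)$ be the largest $j$ such that $m$ divides $p_j\cdots p_k$, and let $f_P(m)$ be the class of $s_{j(m)}$ in $\Q/\Z$. The \emph{profile} of $P$ is the pair $(w(P),f_P)$.
\end{definition}

Throughout this section we consider a finite sum
\[
K=\mathop{\#}_c\ \epsilon_c\,P_c(K^{i_c}),\qquad \epsilon_c=\pm1,
\]
where the $P_c$ are cabling sequences and repetitions are allowed. We call $\epsilon_c$ the \emph{sign} and $i_c$ the \emph{type} of the summand $c$.

\begin{theorem}\label{thm:pairing}
If $K\in\cZ_n$, then the summands can be divided into pairs whose two members have opposite signs, the same type and the same winding number. If $n\ge2$ and $K\in\cZ_{n+1}$, then this can be done so that the two members also have the same profile.
\end{theorem}

\begin{corollary}\label{cor:criterion}
Let $\mathcal P$ be a set of cabling sequences. If their winding numbers are pairwise distinct, then $\{P(K^i)\mid P\in\mathcal P,\ i\ge1\}$ is linearly independent in $\C/\cZ_n$. If $n\ge2$ and their profiles are pairwise distinct, then it is linearly independent in $\C/\cZ_{n+1}$.
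\end{corollary}

\begin{proof}
A nontrivial relation gives a nonempty sum $K$ in which no pair $(P,i)$ occurs with both signs. This contradicts Theorem~\ref{thm:pairing}.
\end{proof}

The proof of Theorem~\ref{thm:pairing} occupies the rest of the section. Let $W\subset V$ be the exterior of a disk of height $n$ bounded by $K$.

\subsection{A $4$-manifold and its finite covers}
The knot $K$ is built by a rooted tree of infections. The root is an unknot, connected sum is infection along a meridian, and cabling is infection of a torus knot along its axis. Call the zero surgeries on the knots in this tree \emph{pieces}. Up to orientation, they are zero surgeries on torus knots (possibly trivial), $E$, $R$ and the $J^i_\pm$.

Within a summand, give the copies of $M(E)$ that are infected along $\alpha$ the \emph{levels} $1,\dots,n-1$, starting nearest the root. Give $M(R)$ level $n$ and the two pieces $M(J^i_\pm)$ level $n+1$. These pieces inherit the sign and type of the summand. The remaining pieces have no level.

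Take $N\times[0,1]$ for each piece $N$. For each infection, identify a tubular neighborhood of the infection curve in $N\times\{1\}$ with the surgery solid torus in $N'\times\{1\}$, where $N'$ is the infecting piece. The result is a cobordism $C$ between $M(K)$ and the disjoint union of the pieces; compare \cite[Lemma~2.5]{CHL09}. Up to homotopy, $C$ consists of the pieces together with one annulus for each infection, which joins the infection curve to a meridian of the infecting piece. By van Kampen's theorem, $\pi_1(M(K))\to\pi_1(C)$ is onto, and its kernel is normally generated by the longitudes of the companions. These lie in the second derived subgroup.

Put $X=W\cup C$ and $\pi=\pi_1(X)$. Then $\partial X$ is the union of the pieces, and
\begin{equation}\label{eq:pi}
\pi_1(W)\to\pi\ \text{ is onto, with kernel contained in }\pi_1(W)^{(2)}.
\end{equation}
Let $\deg\colon\pi\to\Z$ be the abelianization. It is nonzero on the meridian of each torus knot piece, and takes the value $w(P_c)$ on the meridian of the level one piece of the summand $c$. Call a piece \emph{inner} if $\deg$ vanishes on it. All pieces of level at least two are inner.

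Fix an integer $w\ge1$. A cover $Y\to X$ is \emph{admissible} in either of the following cases.
\begin{enumerate}
\item[(a)] $Y=X$.
\item[(b)] We have $n\ge2$, the disk has height $n+1$, and $\pi_1(Y)$ is the kernel of
\[
\pi_1(X_m)\to Q:=H_1(X_m;\Z/\ell^k).
\]
Here $m$ is a prime power dividing $w$, $X_m$ is the $m$-fold cyclic cover, $\ell$ is any prime, and $k\ge1$.
\end{enumerate}
An admissible cover is finite and regular, and $\pi^{(2)}\subset\pi_1(Y)$. Fix one, of degree $d_Y$. By a \emph{component} we mean a component of $\partial Y$. It inherits its level, sign and type from the piece it covers. A level $j+1$ component is a \emph{successor} of a level $j$ component if the two are joined by an annulus covering one of those in $C$. We call the core of this annulus the \emph{joining circle}. Three observations will be used repeatedly.

\begin{enumerate}
\item[(C1)] A component $N$ over an inner piece is a cyclic cover of prime power degree, possibly one. Indeed, in case (b) the group of the piece maps to the abelian $\ell$-group $Q$. Hence just one circle in $N$ covers the meridian, and it generates $H_1(N;\Q)\cong\Q$. A homomorphism from $\pi_1(N)$ to a PTFA group which kills this circle is therefore trivial.

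\item[(C2)] Let $\cS$ be the set of level one components coming from summands of winding number $w$. The successors of members of $\cS$, and all components of level at least three, map homeomorphically to their pieces. For the first claim, in case (b) the group of the level one piece lies in $\pi_1(X_m)$ since $m\mid w$, so the commutator $\alpha$ lies in $\pi_1(Y)$. For the second, the groups of these pieces map into $\pi^{(2)}$.

\item[(C3)] A component $N$ of level at most $n$ is a finite cover of $M(E)$ or a cyclic cover of $M(R)$. So $H_1(N)/\text{torsion}$ is an infinite cyclic group $\langle s\rangle$, and the rational Alexander module of $N$ is $\Q[s^{\pm1}]/(\Delta_N)$, where
\[
\Delta_N(s)=(s-\theta_N)(s-\theta_N^{-1})
\]
and $\theta_N$ is a positive power of $\lambda$ or of $2$. The circles joining $N$ to its successors are rationally nullhomologous in $N$, and they generate this module.
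\end{enumerate}

\subsection{Towers of coefficient systems}
A \emph{tower} is a finite sequence of homomorphisms $\phi_j\colon\pi_1(Y)\to\Gamma_j$ of the following kind. The first is $\phi_1=\deg$, with target $\Gamma_1=A_1=\langle t\rangle$; it need not be onto. For $j\ge2$ we require that $\phi_j$ is onto, that $\ker\phi_j\subset\ker\phi_{j-1}$, and that
\[
A_j=\ker\phi_{j-1}/\ker\phi_j\subset\Gamma_j
\]
is torsion-free abelian. Each $\Gamma_j$ is PTFA. Any homomorphism of $\Q\Gamma_j$-modules $H_1(Y;\Q\Gamma_j)\to\cM$ extends a tower of length $j$ by one step, by setting $\ker\phi_{j+1}=\ker(\ker\phi_j\to\cM)$.

The map $\phi_j$ sends the group of each level $j$ component into $A_j$. This is clear for $j=1$. If it holds for $j$, then $\phi_j$ kills the circles joining these components to their successors by (C3), so it kills the groups of the successors by (C1). This gives the claim for $j+1$.

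Call a level $j$ component \emph{live} if $\phi_j$ is nontrivial on it. If $\phi_{j+1}$ is defined by $\cM$, then by (C1) a successor is live exactly when its joining circle is nonzero in $\cM$. A level $j$ component which is not live has no live successor, because $\phi_{j+1}$ maps its group into the torsion-free abelian group $A_{j+1}$. The \emph{signed count} of a set of components is the sum of their signs.

The group $\ker\phi_j$ contains $\pi^{(j)}$ in case (a) and $\pi^{(j+1)}$ in case (b). In both cases, therefore, the surfaces of Definition~\ref{def:height} have $d_Yb_2(V)$ lifts to $Y$ in total, and $\phi_j$ is trivial on all of them for $j\le n$. Moreover $\phi_{n+1}$ is trivial on the lifts of the $L_a$ and $S_b$. Let $\wt W$, $\wt M$ and $\wt C$ be the preimages in $Y$ of $W$, $M(K)$ and $C$.

\begin{lemma}\label{lem:homology}
Let $\K=\K\Gamma_j$ for some term of a tower. Then $H_*(\wt M;\K)=0$, and $H_*(\wt W;\K)$ is concentrated in degree two, where it has dimension $d_Yb_2(V)$. Furthermore, $H_2(Y;\K)$ is the direct sum of $H_2(\wt W;\K)$ and the image of $H_2(\partial Y;\K)$.
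\end{lemma}

\begin{proof}
With coefficients in $\mathbb F_\ell(t)$, for any prime $\ell$, the manifold $M(K)$ is acyclic since $\Delta_K(1)=\pm1$. The homology of $W$ with these coefficients is concentrated in degree two, since this is true of $H_*(W,\mu;\mathbb F_\ell)$ and $\mu$ is acyclic. Both statements depend only on the infinite cyclic covers, so they hold for the $m$-fold cyclic covers. By (H1) they hold for $\wt M$ and $\wt W$. Reduction modulo $\ell$ cannot raise the rank of a matrix, so they hold over $\Q(t)$, and then over $\K$ by (H2). The Euler characteristic gives the dimension.

The Mayer--Vietoris sequence now gives $H_2(Y;\K)=H_2(\wt W;\K)\oplus H_2(\wt C;\K)$. It remains to show that $H_2(\wt C,\partial Y;\K)\to H_1(\partial Y;\K)$ is injective. The source has one basis element for each annulus of $\wt C$ on which $\phi_j$ is trivial. Given a nonzero element, choose an annulus in its support which is as far as possible from the root, and let $N$ be the component at its far end. Then $N$ covers an inner piece. By (C1), $\phi_j$ is trivial on $N$, and the end of the annulus is nonzero in $H_1(N;\K)\cong\K$. No other annulus in the support meets $N$, so the element has nonzero boundary.
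\end{proof}

\begin{lemma}\label{lem:signature}
For any tower of length $n+1$ and any $i$, the live components of level $n+1$ and type $i$ have signed count zero.
\end{lemma}

\begin{proof}
Let $\K=\K\Gamma_{n+1}$, and let $L\subset\wt W$ be the union of the lifts of the $L_a$. The map $H_2(L;\Q(t))\to H_2(\wt W;\Q(t))$ is injective, because the lifts of the $D_a$ are duals. Hence $H_3(\wt W,L;\Q(t))=0$. By (H2), $H_3(\wt W,L;\K)=0$, so the lifts of the $L_a$ are independent in $H_2(\wt W;\K)$.

By Lemma~\ref{lem:homology}, the nonsingular part of the intersection form of $Y$ over $\K$ is the form on $H_2(\wt W;\K)$. The lifts of the $S_b$ span a diagonal summand with entries $\pm1$. The lifts of the $L_a$ span a half-dimensional isotropic subspace of its orthogonal complement. So $\sigma^{(2)}(Y,\phi_{n+1})$ is an integer, and (R2) gives
\[
\sum_{N\subset\partial Y}\rho(N,\phi_{n+1})\in\Z.
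\]
Every term not of level $n+1$ lies in $\cR$ by Lemma~\ref{lem:rho}. The hypothesis in part (1) of that lemma holds because $\deg$ factors through $\phi_{n+1}$. The hypothesis in part (3) holds because $\phi_n$ has torsion-free abelian image on a level $n$ component, and so kills $G^{(1)}$. By (C2), a level $n+1$ component of sign $\epsilon$ and type $i$ contributes $\epsilon\rho_0(J^i_+)$ or $\epsilon\rho_0(J^i_-)$ if it is live, and zero otherwise. The lemma now follows from \eqref{eq:indep}.
\end{proof}

\subsection{A dimension bound}
Consider a tower of length $j\le n$, and write $\Gamma=\Gamma_j$ and $A=A_j$. Let $\widehat Y\to Y$ be the cover with deck group $\Gamma/A$, so that $H_1(\widehat Y;\Q A)=H_1(Y;\Q\Gamma)$. Level $j$ components lift homeomorphically to $\widehat Y$. For a lift $N$ of a live one, let $a_N\in A$ be the image of the generator $s$ of (C3). Then
\[
B_N:=H_1(N;\Q A)\cong\Q A/(\Delta_N(a_N)).
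\]
Let $\cT$ be any set of such lifts, and put
\[
B=\bigoplus_{N\in\cT}B_N,\qquad I=\ker\big(B\to H_1(Y;\Q\Gamma)\big).
\]
Let $\chi\colon A\to\R_{>0}$ be a homomorphism for which the set
\[
\cT_\chi=\{N\in\cT\mid\chi(a_N)=\theta_N^{\pm1}\}
\]
is finite. Evaluating the coordinates in $\cT_\chi$ at $\chi$, or at $\chi^{-1}$, gives two maps $B\to\R^{\cT_\chi}$, and the image of each spans the target. Let $I_+$ and $I_-$ be the real spans of the two images of $I$. The next lemma is a quantitative form of the isotropy theorem of \cite[Section~6]{CHL09}.

\begin{lemma}\label{lem:half}
We have $\dim I_++\dim I_-\le|\cT_\chi|$.
\end{lemma}

\begin{proof}
Represent $x,y\in I$ by disjoint cycles. They bound $\Q\Gamma$-chains $U_x,U_y$ in $Y$. Since $B$ is a torsion module, they also bound chains $u_x,u_y$ in $\partial\widehat Y$ with coefficients in the fraction field $\Q(A)$. The lifts of the $L_a$, $D_a$ and $S_b$ have an intersection matrix which is invertible over $\Z\Gamma$. After adding a combination of them to $U_x$, we may assume that $U_x$ has zero intersection with each. By Lemma~\ref{lem:homology} they form a basis of $H_2(\wt W;\K\Gamma)$, and so the class of the cycle $U_x-u_x$ comes from $\partial Y$. It therefore has zero intersection with $U_y-u_y$. Pushing the two cycles to different depths in a collar, we find that the equivariant linking number $u_x\cdot y$ equals $\pm U_x\cdot U_y$, which lies in $\Q\Gamma$.

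This linking number belongs to $\bigoplus_g\Q(A)g\subset\K\Gamma$, where $g$ runs over coset representatives of $A$. Its coordinate at the trivial coset is the linking number in $\partial\widehat Y$ over $A$, which is induced from the classical Blanchfield forms of the lifts $N$. Hence
\begin{equation}\label{eq:isotropy}
\sum_{N\in\cT}x_N\,\overline{y_N}\,b_N(a_N)\in\Q A.
\end{equation}
Here $x_N,y_N\in\Q A$ represent the coordinates of $x$ and $y$, and $b_N(s)\in\Q(s)$ represents the Blanchfield self-pairing of the generator of $\Q[s^{\pm1}]/(\Delta_N)$. That form is nonsingular, so $b_N$ has simple poles at $\theta_N^{\pm1}$ and no other poles in $\mathbb C^*$.

Substitute $a\mapsto\chi(a)^\zeta$ in \eqref{eq:isotropy}, where $\zeta$ is a complex variable. Each term becomes a meromorphic function, since $\Delta_N(1)\ne0$, and the sum is entire. The function $b_N(\chi(a_N)^\zeta)$ has a simple pole at $\zeta=1$ if $N\in\cT_\chi$, and is regular there otherwise. Taking residues gives
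\[
\sum_{N\in\cT_\chi}r_N\,\chi(x_N)\,\chi^{-1}(y_N)=0
\]
for nonzero real numbers $r_N$ which do not depend on $x$ or $y$. Thus $I_+$ and $I_-$ are orthogonal for a nondegenerate bilinear form on $\R^{\cT_\chi}$.
\end{proof}

\subsection{Partners}
Put $H=H_1(Y;\R[t^{\pm1}])$. This is a finitely generated torsion module, by Lemma~\ref{lem:homology} and \eqref{eq:pi}. Let $\theta=\lambda$ if $n\ge2$ and $\theta=2$ if $n=1$. Let $z$ be either of the positive real numbers $\theta^{\pm1/w}$, and let $H_z$ be the generalized $z$-eigenspace of $t$, which is a direct summand of $H$.

If $N$ is a level one component from a summand of winding number $w'$, then for some $d\ge1$ we have $\theta_N=\theta^d$ and
\[
H_1(N;\R[t^{\pm1}])\cong\R[t^{\pm1}]\big/\big((t^{dw'}-\theta^d)(t^{dw'}-\theta^{-d})\big).
\]
So $z$ is a simple eigenvalue of this module if $N\in\cS$, and is not an eigenvalue otherwise. For $N\in\cS$, let $e_z(N)\subset H_z$ be the image of the eigenline.

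\begin{lemma}\label{lem:partner}
If $N\in\cS$ and $e_z(N)\ne0$, then $e_z(N')=e_z(N)$ for some $N'\in\cS$ of the same type and the opposite sign.
\end{lemma}

\begin{proof}
Let $i$ be the type of $N$. Let $H'$ be either $0$ or $e_z(N)$, and define $\phi_2$ using $\cM=H_z/H'$. We claim that for both choices the live level two components of type $i$ have signed count zero.

The claim implies the lemma. A level one component $N'$ has a live successor exactly when $N'\in\cS$ and $e_z(N')\not\subset H'$. The number of live successors is then the number of joining circles with nonzero $z$-eigencomponent in $H_1(N';\R[t^{\pm1}])$. This number is positive by (C3), and does not depend on $H'$. Subtracting the two counts, we see that the signs of the components $N'\in\cS$ of type $i$ with $e_z(N')=e_z(N)$, taken with positive weights, add up to zero. So both signs occur.

For $n=1$ the claim is Lemma~\ref{lem:signature}. Let $n\ge2$ and suppose that the count is not zero. We will extend the tower so as to contradict Lemma~\ref{lem:signature}.

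Write $A=A_2$ additively. It embeds in $\cM$, and $\Gamma_2/A$ acts on it by powers of $t$. The only eigenvalue of $t$ on $\cM$ is the positive number $z\neq1$, so $\Gamma_2/A$ acts freely on $(A\setminus0)/\pm1$. Let $\cT$ consist of all lifts to $\widehat Y$ of all live level two components of type $i$. As $N_2$ runs through the lifts of one such component, $\pm a_{N_2}$ runs exactly once through an orbit of this action. Sort the components by their orbits. Some orbit has nonzero signed count; let $\pm a$ belong to it.

By (C2), all members $N_2$ of $\cT$ have the same value $\theta'$ of $\theta_{N_2}$. Since $A$ is countable and torsion-free, there is an injective homomorphism $\chi\colon A\to\R_{>0}$, and after taking a real power we have $\chi(a)=\theta'$. Then $\cT_\chi$ consists of the lifts with $a_{N_2}=\pm a$, one for each component with the chosen orbit. So it is finite, and one sign $\epsilon$ is carried by more than half of its members.

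Let $B'\subset B$ be the sum of the $B_{N_2}$ over all $N_2\in\cT$ of sign $-\epsilon$. Under either evaluation map, the image of $B'$ spans a subspace of dimension less than $|\cT_\chi|/2$. By Lemma~\ref{lem:half}, one of $I_\pm$ has dimension at most $|\cT_\chi|/2$. Hence $I+B'\ne B$. The image of $B'$ in $H_1(Y;\Q\Gamma_2)$ is a $\Q\Gamma_2$-submodule. Define $\phi_3$ using the quotient by it. Then $B'$ maps to zero in this quotient and $B$ does not. By (C3), the following statement holds for $j=3$:
\begin{itemize}
\item[$(*_j)$] among the components of level $j$ and type $i$, at least one of sign $\epsilon$ is live, and none of sign $-\epsilon$ is live.
\end{itemize}

Suppose that $(*_j)$ holds with $3\le j\le n$. Define $\phi_{j+1}$ using all of $H_1(Y;\Q\Gamma_j)$. Apply Lemma~\ref{lem:half} to a single lift $N_j$ of a live component of level $j$ and type $i$, with any $\chi$ such that $\chi(a_{N_j})=\theta_{N_j}$. It gives $I\ne B$, so that component has a live successor. Components that are not live have no live successors, so $(*_{j+1})$ holds. Finally, $(*_{n+1})$ contradicts Lemma~\ref{lem:signature}.
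\end{proof}

\begin{proposition}\label{prop:unique}
Let $Y$ be admissible and $z=\theta^{1/w}$. For each $N\in\cS$ we have $e_z(N)\ne0$, and there is exactly one other $N'\in\cS$ with $e_z(N')=e_z(N)$. This \emph{partner} of $N$ has the same type and the opposite sign.
\end{proposition}

\begin{proof}
Let $r_\pm$ be the dimension of $\sum_{N\in\cS}e_{z^{\pm1}}(N)$. Apply Lemma~\ref{lem:half} with $j=1$, $\cT=\cS$ and $\chi(t)=z$, so that $\cT_\chi=\cS$. The eigenvalues $z^{\pm1}$ are simple on each $B_N\otimes\R$. Thus evaluation identifies the $z^{\pm1}$-eigenspace of $B\otimes\R$ with $\R^{\cS}$, and identifies the kernel of its map to $H$ with $I_\pm$. So $r_\pm=|\cS|-\dim I_\pm$, and
\[
r_++r_-\ge|\cS|.
\]
By Lemma~\ref{lem:partner}, every nonzero line $e_{z^{\pm1}}(N)$ occurs at least twice, so $r_\pm\le|\cS|/2$. Hence $r_+=|\cS|/2$. This forces every $e_z(N)$ to be nonzero and to occur exactly twice. The last assertion follows from Lemma~\ref{lem:partner}.
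\end{proof}

\subsection{Linking numbers in branched covers}
We now identify $f_P(m)$ as a value of a linking form. Our convention is that $\lk(x,y)=(u\cdot y)/q$ when $\partial u=qx$.

\begin{lemma}\label{lem:linking}
Let $J$ be a knot, and let $m>1$ be a power of a prime $r$ with $m\mid w(P)$. In the $m$-fold branched cover of $P(J)$, let $\wt\eta$ be any lift of a meridian of the companion $J$, and let $\tau$ be a deck transformation of order $r$. Then
\[
\lk(\wt\eta-\tau\wt\eta,\wt\eta)=-f_P(m)\in\Q/\Z.
\]
\end{lemma}

\begin{proof}
Let $j=j(m)$, and let $J'$ be the result of applying the first $j-1$ cablings to $J$. A meridian of $J'$ links $P(J)$ exactly $p_j\cdots p_k$ times, so the exterior of $J'$ lifts to $m$ disjoint copies. Let $Z$ be the copy containing $\wt\eta$. Let $\mu$ and $l$ be its meridian and longitude, and $F\subset Z$ a Seifert surface. In $Z$ we have $[\wt\eta]=p_1\cdots p_{j-1}[\mu]$.

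The group of the $j$th cable space has nonzero image in $\Z/m$, because $m\nmid p_{j+1}\cdots p_k$. That image contains the unique subgroup of order $r$. So $Z$ and $\tau Z$ are adjacent to the same component of the preimage of this cable space. That component is Seifert fibered, and $q_j\mu+p_jl$ and its translate by $\tau$ are coherently oriented regular fibers. They are therefore homologous in it. It follows that $q_j(\mu-\tau\mu)$ bounds the sum of $-p_jF$ and a chain which misses the interior of $Z$. Intersecting with a copy of $\mu$ pushed into the interior of $Z$ gives $\lk(\mu-\tau\mu,\mu)=-p_j/q_j$. Now multiply by $(p_1\cdots p_{j-1})^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairing}]
Apply Proposition~\ref{prop:unique} with $Y=X$, once for each $w$. Each summand has one level one piece, so this proves the first statement.

For the second, choose a disk of height $n+1$. It also has height $n$, and we use the pairs just obtained from $X$. Let $\{c,c'\}$ be one of them, with winding number $w$. Let $\eta_c,\eta_{c'}\subset M(K)$ be meridians of the two companions, oriented to have degree $w$. In $X$ they are homotopic to meridians of the two level one pieces. Fix a prime power $m>1$ dividing $w$ and a prime $\ell$. By \eqref{eq:betti} and \eqref{eq:pi},
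\[
H_1(X_m)\cong H_1(W_m)\cong\Z\oplus T,
\]
where $T$ is finite and the first coordinate is $\deg/m$. Choose $k$ so that the $\ell$-part of $w|T|$ divides $\ell^k$, and let $Y$ be the cover in case (b).

Let $N\subset\partial Y$ lie over the level one piece of $c$, and let $N'$ be its partner. By transfer, the covering projection maps $H_1(N;\R[t^{\pm1}])$ onto the corresponding module of its piece. So it carries $e_z(N)$ onto the line of that piece, and likewise for $N'$. The pieces under $N$ and $N'$ thus have the same line and opposite signs. By uniqueness of partners in $X$, the component $N'$ lies over the level one piece of $c'$.

The deck group $Q$ of $Y\to X_m$ acts on $H$ by module automorphisms, and $g\,e_z(N)=e_z(gN)$. By uniqueness of partners in $Y$, the components $N$ and $N'$ have the same stabilizer in $Q$. The image of $N$ in $X_m$ is a homeomorphic lift of its piece, and the stabilizer is the image in $Q$ of the first homology of that lift. So it is generated by a lift $\wt\eta_c$ of $\eta_c$. The same holds for $N'$. Hence
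\[
\wt\eta_{c'}=u\,\wt\eta_c\quad\text{in }Q=\Z/\ell^k\oplus T/\ell^kT
\]
for some integer $u$. Both lifts have first coordinate $w/m$, so $\ell^k$ divides $(u-1)w/m$. Thus the $\ell$-part of $|T|$ divides $u-1$, and the two lifts have the same image in the $\ell$-primary part of $T$. Consequently there is an integer $v$ prime to $\ell$ such that
\[
x=v(\wt\eta_c-\wt\eta_{c'})
\]
vanishes in $H_1(W_m)$.

Regard $x$ as a class in the rational homology sphere $\partial V_m$, and let $\tau$ be a deck transformation of prime order. Both $x$ and $x-\tau x$ die in $H_1(V_m)$. By \eqref{eq:betti}, the lifts of the surfaces of Definition~\ref{def:height} form a basis of $H_2(V_m;\Q)$, and their intersection matrix is unimodular. The first paragraph of the proof of Lemma~\ref{lem:half}, with $\Z\subset\Q$ in place of $\Q\Gamma\subset\K\Gamma$, then shows that $\lk(x-\tau x,x)=0$ in $\Q/\Z$. The linking form of $\partial V_m$ is the equivariant orthogonal sum of those of the summands, so Lemma~\ref{lem:linking} gives
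\[
0=\lk(x-\tau x,x)=-\epsilon_c\,v^2\big(f_{P_c}(m)-f_{P_{c'}}(m)\big).
\]
The order of $f_{P_c}(m)-f_{P_{c'}}(m)$ is therefore prime to $\ell$. The pair $\{c,c'\}$ was chosen before $m$ and $\ell$, so this holds for all of them, and $f_{P_c}=f_{P_{c'}}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take the knots $K^i$ of Section~\ref{sec:knots}. They lie in $\F_n\cap\B_n$ by Proposition~\ref{prop:depth}. So do their $(p,1)$ cables, since $(p,1)$ cabling preserves both subgroups \cite[Section~2]{DPR21}. The empty sequence and the sequences $(p,1)$ have distinct winding numbers, so part (1) follows from Corollary~\ref{cor:criterion}.

For $P=(p,q)$, the winding number is $p$ and $f_P$ is constant with value $p/q$. This element of $\Q/\Z$ has order $|q|$, and it equals its negative only if $|q|\le2$. So the sequences $(p,q)$ with $q\ne-1,-2$, together with the empty sequence, have pairwise distinct profiles. Corollary~\ref{cor:criterion} gives part (2).
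\end{proof}

\begin{remark}\label{rem:limits}
For a single companion $K^i$, the value $q=-2$ may be allowed in part (2). Indeed, by Theorem~\ref{thm:pairing}, any relation among $K^i$ and its cables with $q\ne-1$ has the form $\sum_pa_p(K^i_{p,2}-K^i_{p,-2})$. The signature function of this sum is that of $\sum_p2a_pT_{p,2}$, and it must vanish. Signature functions of positive torus knots are linearly independent \cite{Lit79}, so every $a_p$ is zero. On the other hand, $(p,1)$ and $(p,-1)$ have the same profile, as do $(2,1;3,1)$ and $(6,1)$. We do not know whether the corresponding cables of $K^i$ are topologically concordant.
\end{remark}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We use the same knots. By Corollary~\ref{cor:criterion}, it suffices to show that the sequences in each family have distinct profiles. For any cabling sequence and any prime $r$, the number of exponents $e\ge1$ with $j(r^e)=j$ is the multiplicity of $r$ in $p_j$. In particular, the class of every $s_j$ is a value of $f_P$.

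(1) If $P$ is algebraic, then $0<s_1=p_1/q_1<1$ and
\[
0<\frac{s_{j+1}}{s_j}=\frac{p_jq_jp_{j+1}}{q_{j+1}}<1.
\]
So $s_1>\dots>s_k$ are the representatives in $(0,1)$ of the values of $f_P$. The profile therefore determines $k$, the numbers $s_j$ and the function $m\mapsto j(m)$. By the observation above it determines each $p_j$, and then $s_j$ determines $q_j$. If $k\ge2$, then $f_P$ is not constant, so the profile differs from all those in Theorem~\ref{thm:A}(2). If $k\le1$, then $P$ already occurs there.

(2) If every $p_j$ equals $p$, then $w(P)=p^k$ determines $k$ and the function $m\mapsto j(m)$. The element $s_j=p^{2j-1}/q_j$ has order $q_j$ in $\Q/\Z$. So the profile determines every $q_j$.
\end{proof}

\end{document}
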